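\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{\bf Infinite-time blow-up and a universal decay law for the three-dimensional full compressible Navier--Stokes equations with vacuum at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large spherically symmetric strong solutions of the full compressible Navier--Stokes equations in $\R^3$, for an ideal gas with constant coefficients, compactly supported density and zero temperature at infinity. Wen and Zhu proved that solutions of small mass are global, have bounded density and decay exponentially. We show that the last two properties can fail for large global solutions. For every adiabatic exponent, all physical viscosities and every sufficiently large heat conductivity $\kappa$, we construct global strong solutions from smooth data whose maximal density grows at least like $t^3$. Their energy lies between constant multiples of $t^{-4-\varepsilon}$ and $t^{-4}$, where $\varepsilon=O(1/\log\kappa)$. We then show that no symmetric solution decays more slowly: if $3\lambda<2\mu$, a solution of mass $M$ satisfies $E(t)\le CM^3t^{-4}$ throughout its life span, with a constant independent of the initial data. For all physical viscosities and data of any size, the energy decays at an integrable rate and the gas stays in a fixed ball.
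\end{abstract}

\noindent{\bf Key Words}: Full compressible Navier--Stokes equations, large data, infinite-time blow-up, large-time behavior, vacuum.\\[0.8mm]
\noindent{\bf 2020 Mathematics Subject Classification}. 35Q30, 76N10, 35B40, 35B44.

\tableofcontents

\section{Introduction}

A viscous, heat-conducting ideal gas in $\R^3$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\di(\rho\bu)=0,\\
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla P=\mu\Delta\bu+(\mu+\lambda)\nabla\di\bu,\\
C_v\rho(\theta_t+\bu\cdot\nabla\theta)+P\di\bu=\kappa\Delta\theta+Q .
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\bu$ and the temperature $\theta\ge0$. The pressure and the viscous heating are
\[
P=R\rho\theta,\qquad Q=\frac\mu2\,|\nabla\bu+(\nabla\bu)^T|^2+\lambda(\di\bu)^2 .
\]
All coefficients are constant, with $R,C_v,\kappa,\mu>0$ and $2\mu+3\lambda\ge0$. The adiabatic exponent is $\gamma=1+R/C_v$.

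Away from vacuum, global solutions near a constant state go back to Matsumura and Nishida \cite{MN}. Large data were treated by Kazhikhov and Shelukhin \cite{KS} in one dimension, and by Jiang \cite{Jiang} for spherically symmetric flows outside a ball; see Liang \cite{Liang} for the large-time behavior of the latter. If the center of symmetry belongs to the domain, large data are known to produce weak solutions that may have a vacuum core \cite{Hoff,HJ,CHZ}. He, Huang and Wang \cite{HHW} proved that large solutions without symmetry converge to equilibrium, assuming bounds on the density and the temperature that are uniform in time.

In the presence of vacuum, the local theory is due to Cho and Kim \cite{CK}. Huang and Li \cite{HL} obtained global solutions of small energy for a positive far field. For a far field with zero density and temperature, the first global result is that of Wen and Zhu \cite{WZ}. They proved that if the mass is small, then the strong solution is global, its density stays bounded, and it decays exponentially. Other smallness conditions were found by Li \cite{Li}, Lai, Xu and Zhang \cite{LXZ}, Wen \cite{Wen}, and, for $\gamma$ close to $1$, Dai, Wu, Xu and Zhang \cite{DWXZ}. The last paper also shows that exponential decay can fail when the mass is infinite.

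Wen and Zhu asked whether solutions with vacuum at infinity are global, and how they behave as $t\to\infty$. They left open the case of large data and fixed coefficients. On the first question it is now known that singularities can form. Building on Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, Gu and Huang \cite{GH} constructed finite-time implosions of \eqref{NS}, with a positive far field, for a set of exponents $\gamma<1+2/\sqrt3$. This paper concerns the second question. Must a global solution of finite mass have bounded density and decay exponentially? If not, what survives without any assumption on its size?

We answer both questions for spherically symmetric flows. There are global solutions whose density is unbounded and whose energy decays only algebraically. On the other hand, if $3\lambda<2\mu$, every solution loses its energy at least like $t^{-4}$, with a constant that does not involve the initial energy. The first result shows that the exponent $4$ is the best one that holds for all $\kappa$.

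The mechanism behind the first result is simple. Take $2\mu+\lambda=1$. A cold, infinitely thin spherical shell of mass $4\pi M$ and radius $a(t)$ is slowed by the viscous stress on its two sides, and formally obeys
\begin{equation}\label{shell}
Ma''=-3aa' .
\end{equation}
Its Reynolds number is $\cR=-Ma'/a^2$. If $\cR<3/2$, the shell stops at a positive radius. If $\cR>3/2$, it reaches the origin in finite time. If $\cR=3/2$, then $a(t)\sim 2M/(3t)$, and the kinetic energy is of order $M^3t^{-4}$.

There are two main difficulties.

\medskip
$(D_1)$: A shell of gas does not stay thin. Its outer layers nearly keep their volume as it shrinks, so they are left behind. In addition, the dissipated kinetic energy returns as heat and inflates the remaining layers.

\medskip
$(D_2)$: For a general large solution there is no bound on the density, and the usual relative entropy is unavailable when the far-field temperature is zero. The energy flux is cubic in the velocity and is not controlled by the energy.

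\medskip
For $(D_1)$, we compare the volume of each layer with that of the cavity, using a form of the Kazhikhov--Shelukhin representation \cite{KS}. We combine it with upper \emph{and lower} bounds for time averages of the temperature. It turns out that the shell sheds only a fraction $O(1/\log\kappa)$ of its mass each time its radius is halved, and that the shed gas soon ceases to matter. Thus \eqref{shell} stays accurate for all time, and a shooting argument of Wa\.zewski type \cite{Waz} selects a solution with $\cR\approx3/2$. For $(D_2)$, we estimate a weighted integral of the square of the energy contained in the ball of radius $r$. This produces a term that is quartic in the velocity and absorbs the cubic flux. It controls the energy outside a small ball, and a localized virial identity controls the energy inside.

Two of these tools have close precedents. Testing the pressure equation with its own Newtonian potential, as we do in Lemma \ref{le:energy}, appears in \cite{DWXZ}. Our estimate for $(D_2)$ is a weighted analogue of this test for the total energy. Virial identities for compactly supported viscous gases were used by Xin \cite{Xin}.

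\medskip
\noindent{\bf Notation:}

(i) $r=|x|$ and $\bu=u(r,t)x/r$. We write $dV=r^2dr$ and $dm=\rho\,dV$. Integrals without limits are over $0<r<\infty$.

(ii) $e=u^2/2+C_v\theta$, $M=\int dm$ and $E(t)=\int e\,dm$. The mass and the energy are $4\pi M$ and $4\pi E$.

(iii) $\dot f=f_t+uf_r$, and $G=(2\mu+\lambda)\di\bu-P$ is the effective viscous flux.

(iv) $D^{k,q}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^q\}$, $D^k=D^{k,2}$ and $D^1_0=D^1\cap L^6$.

(v) $C$ and $c$ denote large and small positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

\medskip
Section \ref{sec:main} states the results. Section \ref{sec:crit} collects identities for symmetric flows and a blow-up criterion. The solutions with unbounded density are constructed in Section \ref{sec:global}, and the decay law is proved in Section \ref{sec:decay}. The Appendix contains an example of initial data and a continuity lemma.

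\section{Main results}\label{sec:main}

Replace $\rho$ by $\rho/(2\mu+\lambda)$ and $\theta$ by $R\theta$. This allows us to assume from now on that
\[
2\mu+\lambda=1,\qquad R=1 .
\]
In terms of the original coefficients, $\mu$, $C_v$ and $\kappa$ now stand for $\mu/(2\mu+\lambda)$, $1/(\gamma-1)$ and $\kappa/(R(2\mu+\lambda))$. Note that $-1/2\le\lambda<1$. We impose
\begin{equation}\label{IC}
(\rho,\bu,\theta)|_{t=0}=(\rho_0,\bu_0,\theta_0),\qquad (\rho,\bu,\theta)\to(0,0,0)\quad\text{as }|x|\to\infty .
\end{equation}

\begin{definition}
Fix $q\in(3,6)$. Spherically symmetric data are \emph{admissible} if $\rho_0,\theta_0\ge0$, the density $\rho_0\in W^{1,q}$ is nonzero and compactly supported, $(\bu_0,\theta_0)\in D^1_0\cap D^2$, and
\begin{equation}\label{comp}
\mu\Delta\bu_0+(\mu+\lambda)\nabla\di\bu_0-\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g_1,\qquad
\kappa\Delta\theta_0+Q(\bu_0)=\sqrt{\rho_0}\,g_2
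\end{equation}
for some $g_1,g_2\in L^2$. A \emph{strong solution} on $[0,T]$ satisfies \eqref{NS} almost everywhere, together with \eqref{IC}, $\rho,\theta\ge0$ and
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
(\bu,\theta)\in C([0,T];D^1_0\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(\bu_t,\theta_t)\in L^2(0,T;D^1_0),\qquad \sqrt\rho\,(\bu_t,\theta_t)\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
\end{definition}

By \cite{CK}, admissible data generate a unique strong solution on a maximal interval $[0,T^*)$. By uniqueness it is spherically symmetric. It is called global if $T^*=\infty$.

\subsection{Global strong solutions with unbounded density}

\begin{theorem}[Infinite-time blow-up]\label{th:1}
There are constants $A,\kappa_0,C,c>0$, depending only on $\mu$ and $C_v$, with the following property. Let $\kappa\ge\kappa_0$, and let $(\rho_0,\bu_0,\theta_0)$ be any admissible data such that
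\begin{equation}\label{data}
\begin{gathered}
\{\rho_0>0\}=\{1<r<b_0\},\qquad b_0\le1+A^7/\kappa,\qquad \rho_0\le A^{-6}\kappa,\\
\int\rho_0\,dV=1,\qquad \int\frac{\rho_0u_0}{r^2}\,dV=-1,\qquad \int\rho_0(u_0^2+\theta_0)\,dV\le2 .
\end{gathered}
\end{equation}
Then there is $\sigma_*\in[5/4,7/4]$ such that the strong solution with data $(\sigma_*\rho_0,\bu_0,\theta_0)$ is global and, with $\varepsilon=C/\log\kappa$, satisfies for all $t\ge0$
\begin{equation}\label{growth}
\|\rho(t)\|_{L^\infty}\ge c(1+t)^3,\qquad c(1+t)^{-4-\varepsilon}\le E(t)\le C(1+t)^{-4}.
\end{equation}
The radius $a(t)$ of its vacuum core satisfies $c(1+t)^{-1-\varepsilon}\le a(t)\le C(1+t)^{-1}$. As $t\to\infty$, the density converges weakly to a measure $\rho_\infty$ with
\begin{equation}\label{limit}
\rho_\infty(\{|x|\le r\})\ge c\,r^{\varepsilon}\qquad\text{for }0<r\le1 .
\end{equation}
\end{theorem}

\begin{remark}
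Smooth data satisfying \eqref{data} are given in Appendix A. For small $\sigma>0$, the results of \cite{WZ} apply to $(\sigma\rho_0,\bu_0,\theta_0)$ and give bounded density and exponential decay. Both properties are therefore lost, within the class of global solutions, by increasing the mass of a fixed profile.
\end{remark}

\begin{remark}
Growth of the density \emph{gradient} is known for solutions with vacuum and a positive far field \cite{HL,DWXZ}. In those results the density itself is bounded. We know of no earlier example of a global strong solution of \eqref{NS}, without external force, whose density is unbounded. By \eqref{limit}, $\|\rho(t)\|_{L^l}\to\infty$ for every $l>3/(3-\varepsilon)$. In contrast with the implosions of \cite{MRRS,GH}, viscosity balances inertia at all times, and $\gamma>1$ is arbitrary.
\end{remark}

\subsection{Asymptotic behavior for arbitrary data}

If $3\lambda<2\mu$, put $p=4$. Otherwise let $p$ be any number with $1<p<1+2\mu/\lambda$.

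\begin{theorem}[Universal decay]\label{th:2}
Let $\kappa>0$ and $C_v>0$ be arbitrary, and consider the strong solution with any admissible data.

{\rm(a)} If $3\lambda<2\mu$, then
\begin{equation}\label{universal}
E(t)\le C\,\frac{M^3}{t^4}\qquad\text{for }0<t<T^*,
\end{equation}
where $C$ depends only on $\mu$, $\kappa$ and $C_v$.

{\rm(b)} For all physical viscosities there is $C_0$, depending on the coefficients, on $p$ and on the data, such that
\[
E(t)\le C_0(1+t)^{-p},\qquad \operatorname{supp}\rho(t)\subset\{|x|\le C_0\}\qquad\text{for }0\le t<T^* .
\]

{\rm(c)} If $T^*=\infty$ and $p>2$, then $\rho(t)$ converges to a measure $\rho_\infty$ of the same mass, at the rate $O(t^{1-p/2})$ in the quadratic Wasserstein distance. One can take $p>2$ whenever $\lambda<2\mu$.
\end{theorem}

\begin{remark}
No bound on the density or the temperature is assumed, and the gas may occupy the center. The condition $3\lambda<2\mu$ includes the Stokes relation. By Theorem \ref{th:1}, for each $p'>4$ the decay $E(t)=O(t^{-p'})$ fails for some global solution once $\kappa$ is large.
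\end{remark}

\begin{remark}
Theorem \ref{th:2} does not assert that $T^*=\infty$, and its proof uses the symmetry in an essential way. We do not know whether Theorem \ref{th:1} holds for small $\kappa$, or whether $p=4$ is possible when $3\lambda\ge2\mu$.
\end{remark}

\section{Symmetric flows and a blow-up criterion}\label{sec:crit}

For symmetric flows $\di\bu=u_r+2u/r$, and the balances of momentum and energy read
\begin{equation}\label{radial}
\rho\dot u=G_r,\qquad
\rho\dot e=\frac1{r^2}\Big(r^2\big(\kappa\theta_r+uu_r+2\lambda u^2/r-Pu\big)\Big)_r .
\end{equation}
The regularity \eqref{class} justifies the computations below. In particular, particle paths are well defined and $G$ is continuous for $r>0$. An integration by parts gives
\[
D(t):=\int(\di\bu)^2dV=\int\Big(u_r^2+\frac{2u^2}{r^2}\Big)dV=\int Q\,dV .
\]
By the Cauchy--Schwarz inequality and $2\mu+3\lambda\ge0$, respectively,
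\begin{equation}\label{point}
ru^2\le D,\qquad Q\ge\frac{4\mu}3\Big(u_r-\frac ur\Big)^2 .
\end{equation}

Let $b(t)$ be the outer radius of the support of $\rho(t)$. It is a particle path. For $r>b$ we have $G_r=0$, hence $G=0$. Solving the equations in this region gives
\begin{equation}\label{ext}
u=\frac{b^2b'}{r^2},\qquad \kappa\theta=\frac{\alpha(t)}r-\mu u^2\qquad(r\ge b).
\end{equation}
Since $\theta(b)\ge0$, we have $\alpha\ge\mu bb'^2$. Integrating the equations, we find
\begin{gather}
E'=-\alpha\le-\mu bb'^2,\label{Edec}\\
\frac d{dt}\int u^2dm+D\le\int P^2dV,\qquad
C_v\frac d{dt}\int\theta\,dm\le2D+\int P^2dV .\label{KT}
\end{gather}

We use the following result of Wen and Zhu \cite[Theorem 2.1.1, Remark 2.1.3 and Section 3]{WZ}, which relies on \cite{WZ13}. It holds for all physical viscosities. If $T\le T^*$ is finite and
\begin{equation}\label{WZcrit}
\|\rho\|_{L^\infty(0,T;L^\infty)}+\|\rho\theta\|_{L^4(0,T;L^{12/5})}+\|\rho^{1/4}\bu\|_{L^\infty(0,T;L^4)}+\big\||\bu||\nabla\bu|\big\|_{L^2(0,T;L^2)}<\infty,
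\end{equation}
then $T<T^*$. The proof is by a priori estimates. They bound the norms in \eqref{class} in terms of \eqref{WZcrit}, an upper bound for $T$, the coefficients, and the norms of the data and of $g_1,g_2$.

\begin{lemma}\label{le:crit}
Let $T\le T^*$ be finite. Suppose that on $[0,T)$ we have $\rho\le\bar\rho$, that $\rho=0$ for $r<\underline a$, where $\underline a>0$, and that $\int_0^TD\,dt\le\bar D$. Then $T<T^*$. Moreover, the norms in \eqref{class} are bounded in terms of $\bar\rho$, $\underline a$, $\bar D$, an upper bound for $T$, the coefficients, and the norms of the data and of $g_1,g_2$.
\end{lemma}

\begin{proof}
Since $\operatorname{curl}\bu=0$, the momentum equation is $\rho(\bu_t+\bu\cdot\nabla\bu)=\Delta\bu-\nabla P$. Multiply it by $|\bu|^2\bu$, and multiply the second equation of \eqref{radial} by $e$. By Young's inequality,
\begin{align*}
\frac d{dt}\int u^4dm+\int u^2|\nabla\bu|^2dV&\le C\int P^2u^2dV,\\
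\frac d{dt}\int e^2dm+\kappa C_v\int\theta_r^2\,dV&\le C\int u^2|\nabla\bu|^2dV+C\int P^2u^2dV .
\end{align*}
By \eqref{point}, $\int P^2u^2dV\le C\bar\rho\,\underline a^{-1}D\int e^2dm$. Add a large multiple of the first inequality to the second, and apply Gronwall's lemma. This bounds the last two terms of \eqref{WZcrit}. It also bounds $\rho\theta$ in $L^\infty_tL^2\cap L^2_tL^6\subset L^8_tL^{12/5}$.
\end{proof}

\section{Global strong solutions with unbounded density}\label{sec:global}

In this section $C$ and $c$ depend only on $\mu$ and $C_v$. We choose $A$ large in terms of these constants, and then $\kappa_0$ large in terms of $A$.

The system is invariant under $(\rho,\bu,\theta)(x,t)\mapsto(\sigma\rho,\sigma^{-1}\bu,\sigma^{-2}\theta)(x,t/\sigma)$. Hence we may work with the data
\begin{equation}\label{family}
(\rho_0,\sigma\bu_0,\sigma^2\theta_0),\qquad 5/4\le\sigma\le7/4,
\end{equation}
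for which $M=1$. We label each particle by the mass $m\in(0,1)$ that it encloses, and denote its radius by $r(m,t)$. Let $a(t)=r(0,t)$. In the core $r<a$ we have $G_r=0$ and $P=0$, so $G=3a'/a$ there.

Define
\[
Y=\int\frac{dm}r,\qquad \cR=Y'=-\int\frac u{r^2}\,dm,\qquad N=aY=\int\frac ar\,dm\le1 .
\]
Here $\cR$ is the Reynolds number of the shell, $\cR(0)=\sigma$, and $N$ is its effective mass. We use the new time $s=\int_0^tdt/Y$, the probability measure $d\pi=dm/(Yr)$, and the dimensionless quantities
\begin{gather*}
w=-\frac{Yu}r,\qquad w_0=-\frac{Ya'}a,\qquad \vartheta=\frac{\kappa Y^2}{a^2}\,\theta,\qquad \delta=\int\Big(1-\frac ar\Big)d\pi,\\
\cK=\frac Y{a^3}\int u^2dm,\qquad \Theta=\frac Y{a^3}\int\theta\,dm,\qquad \cD=\frac{Y^2}{a^3}D,\qquad \cP=\frac{Y^2}{a^3}\int P^2dV .
\end{gather*}
The number $\delta$ measures how far the gas is from a thin shell. We have
\begin{equation}\label{clock}
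\frac{d\log Y}{ds}=\cR=\int w\,d\pi,\qquad \frac{d\log a}{ds}=-w_0,\qquad \cK=\int w^2\Big(\frac ra\Big)^3d\pi .
\end{equation}
By \eqref{radial}, $\int\dot u\,r^{-2}dm=\int_a^\infty G_r\,dr=-3a'/a$. This gives an identity from which the pressure is absent:
\begin{equation}\label{Rid}
\frac{d\cR}{ds}=2\int w^2d\pi-3w_0 .
\end{equation}

Integrate $(u/r)_r=(u_r-u/r)/r$ from $a$ to $r$, and use the Cauchy--Schwarz inequality. Together with \eqref{point}, this gives for $r\ge a$
\begin{equation}\label{wpt}
w^2\le\cD\Big(\frac ar\Big)^3,\qquad (w-w_0)^2\le2\cD\Big(1-\frac ar\Big).
\end{equation}
Consequently
\begin{equation}\label{var}
\int(w-\cR)^2d\pi+(w_0-\cR)^2=\int(w-w_0)^2d\pi\le2\delta\cD .
\end{equation}
Splitting the integral for $\cK$ at $r=2a$ and using $\pi(r>2a)\le2\delta$, we also get
\begin{equation}\label{Kbd}
\cR^2\le\cK\le8\cR^2+18\delta\cD .
\end{equation}

Finally, we introduce
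\[
v=\frac1{\rho a^3},\qquad h(m,s)=\int_0^mv\,dm'=\frac13\Big(\frac{r^3}{a^3}-1\Big),\qquad L(m,s)=2\int_0^s\!\!\int_0^mw^2\,d\pi\,ds' .
\]
Note that $1-a/r\le r/a-1\le h$. The function $L$ is nondecreasing in both variables, and its increments in $s$ are nondecreasing in $m$. Put
\[
\Lambda=\log(\kappa A^{-13}),\qquad m_*(s)=\max\{m\in[0,1]:L(m,s)\le\Lambda\}.
\]
The particles $m\le m_*(s)$ will form the shell, and the others are those that have been shed. The function $m_*$ is nonincreasing, and $m_*(0)=1$.

The construction rests on the following a priori estimate. In it and in its proof, $J$ denotes an arbitrary subinterval of $[0,S]$ of length at most $1$.

\begin{proposition}\label{prop}
Suppose that the solution with data \eqref{family} exists for $0\le s\le S$, and that on this interval $1\le\cR\le2$ and
\begin{equation}\label{hyp}
\Theta\le A,\quad \int_J\cD\,ds\le A,\quad \delta\le A^{-5},\quad \rho\le A^{-5}\frac{\kappa N}{a^3},\quad L(N/2,s)\le\Lambda .
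\end{equation}
Then on the same interval
\begin{equation}\label{concl}
\cK+\Theta\le C,\quad \int_J\cD\,ds\le C,\quad \delta\le CA^{-6},\quad \rho\le CA^{-6}\frac{\kappa N}{a^3},\quad L(N/2,s)<\Lambda,
\end{equation}
and
\begin{equation}\label{shape}
\tfrac12m_*\le N\le2m_*,\qquad h(m_*(s),s)\le A^{-1},\qquad m_*(s)\ge c\,e^{-Cs/\Lambda}.
\end{equation}
\end{proposition}

We first deduce the theorem from it.

\begin{corollary}\label{cor}
Let $T\le T^*$, and suppose that $1\le\cR\le2$ for $0\le t<T$. Then \eqref{hyp}--\eqref{shape} hold for $t<T$. If $T$ is finite, then $T<T^*$, and the norms in \eqref{class} are bounded uniformly for $\sigma\in[5/4,7/4]$ and $T$ in a bounded set.
\end{corollary}

\begin{proof}
By \eqref{data}, the inequalities \eqref{hyp} are strict at $s=0$. For large $A$, \eqref{concl} improves them strictly. So they persist by continuity. Since $Y'=\cR$, we have
\begin{equation}\label{Yt}
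Y\asymp1+t,\qquad s\le\log(1+t)+C .
\end{equation}
On a bounded time interval, \eqref{shape} therefore bounds $a=N/Y$ from below. Then \eqref{concl} bounds $\rho$ and $\int D\,dt$, and Lemma \ref{le:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Put $z=\cR-3/2$. As long as $|z|\le1/2$, we get from \eqref{Rid}, \eqref{var} and \eqref{hyp} that
\[
\frac{dz}{ds}=2\cR z+f,\qquad \int_J|f|\,ds\le\int_J\big(4\delta\cD+3(2\delta\cD)^{1/2}\big)ds\le CA^{-2}.
\]
Suppose that $|z(s_1)|\ge1/8$, and let $\Phi(s)=\int_{s_1}^s2\cR\,ds'\ge2(s-s_1)$. Then
\[
\big|e^{-\Phi(s)}z(s)-z(s_1)\big|\le\int_{s_1}^se^{-\Phi}|f|\,ds'\le CA^{-2}\le\frac1{16}.
\]
So $z$ keeps its sign after $s_1$, for as long as $|z|\le1/2$.

Let $\Sigma_\pm$ be the set of $\sigma\in[5/4,7/4]$ for which there is $t_1<T^*$ such that $|z|<1/2$ for $0\le t\le t_1$ and $\pm z>1/8$ at $t=t_1$. We have just seen that $\Sigma_+$ and $\Sigma_-$ are disjoint. They are relatively open by Appendix B. Also $7/4\in\Sigma_+$ and $5/4\in\Sigma_-$. Since an interval is connected, some $\sigma_*$ belongs to neither set. For this value $|z|\le1/8$ on $[0,T^*)$, and Corollary \ref{cor} gives $T^*=\infty$.

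By \eqref{shape} and \eqref{Yt}, $c(1+t)^{-C/\Lambda}\le N\le1$. By \eqref{Kbd} and \eqref{concl},
\[
a=\frac NY,\qquad E\asymp\frac{a^3}Y=\frac{N^3}{Y^4}.
\]
As $\Lambda\ge\frac12\log\kappa$, these are the stated bounds for $a$ and $E$. The mass $m_*$ occupies the volume $a^3h(m_*,s)\le a^3$. Hence
\[
\|\rho\|_{L^\infty}\ge\frac{m_*}{a^3}\ge\frac{Y^3}{2N^2}\ge c(1+t)^3 .
\]

Since $N\le2m_*$ and $m_*$ is nonincreasing,
\[
\int_t^\infty\|r_t(\cdot,t')\|_{L^2(0,1)}\,dt'\le Cm_*^{3/2}\int_t^\infty\frac{dt'}{Y^2}\le Cm_*^{1/2}a,
\]
where $m_*$ and $a$ are evaluated at time $t$. So $r(\cdot,t)$ converges in $L^2(0,1)$, and $\rho(t)$ converges weakly to a measure $\rho_\infty$. By Chebyshev's inequality, at least half of the particles $m\le m_*$ end within distance $Ca\le C/(1+t)$ of the origin. Since $m_*\ge c(1+t)^{-C/\Lambda}$, this proves \eqref{limit}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop}.}
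We divide the proof into five lemmas, all under the hypotheses of the proposition. By \eqref{var} and \eqref{hyp},
\begin{equation}\label{w0}
\int_J\delta\cD\,ds\le A^{-4},\qquad \int_J(w_0-\cR)^2ds\le2A^{-4}.
\end{equation}
Hence, by \eqref{clock}, each of $a$, $Y$ and $N$ varies by at most a factor $C$ on $J$. We use this whenever we pass to dimensionless quantities. The last hypothesis in \eqref{hyp} says that $N\le2m_*$.

We also need a formula for the temperature of a particle. Let $r_1(t)=r(m_1,t)$ and $\varphi=1/\max(r,r_1)$. Multiplying the temperature equation by $\varphi$ gives
\begin{equation}\label{green}
\kappa\theta(r_1,t)+C_v\frac d{dt}\int\theta\varphi\,dm=\int(Q-P\di\bu)\varphi\,dV+C_v\int\theta\dot\varphi\,dm .
\end{equation}
Here $\varphi\le1/r_1\le1/a$, and $|\dot\varphi|\le D^{1/2}a^{-3/2}\varphi$ by \eqref{point}.

\begin{lemma}\label{le:energy}
We have
\[
\int_J\cP\,ds\le CA^{-2},\qquad \int_J\Theta\,ds\le\frac{CA^2}\kappa,\qquad \cK+\Theta\le C,\qquad \int_J\cD\,ds\le C .
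\]
\end{lemma}

\begin{proof}
Let $U(r,t)=\int_0^r\rho\theta\,dV$. Then
\[
C_vU_t=\kappa r^2\theta_r-C_vr^2\rho\theta u+\int_0^r(Q-P\di\bu)\,dV .
\]
The function $U$ vanishes for $r<a$ and is at most $\bar U=\int\theta\,dm$. Multiply the equation by $U/r^2$ and integrate in $r$. By \eqref{point},
\[
\frac{C_v}2\frac d{dt}\int\frac{U^2}{r^2}\,dr+\kappa\int\theta^2dm\le C\,\frac{\bar U^2D^{1/2}}{a^{5/2}}+C\,\frac{\bar U}a\Big(D+\int P^2dV\Big).
\]
Also $\int U^2r^{-2}dr\le\bar U^2/a$. By \eqref{hyp}, $\int P^2dV\le A^{-5}\kappa Ya^{-2}\int\theta^2dm$. Integrating in time, we obtain
\[
\int_J\cP\,ds\le CA^{-5}\Big(\sup_J\Theta^2+\int_J\big(\Theta^2\cD^{1/2}+\Theta(\cD+\cP)\big)ds\Big)\le CA^{-2}+CA^{-4}\int_J\cP\,ds .
\]
This gives the first estimate.

Next integrate \eqref{green} over $m_1\in(0,1)$ and in time. Since $\int_0^1\varphi\,dm_1\le Y$,
\[
\kappa\int_J\Theta\,ds\le C\sup_J\Theta+C\int_J\big(\cD+\cP+\Theta\cD^{1/2}\big)ds\le CA^2 .
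\]
This is the second estimate. Together with \eqref{Kbd} and \eqref{w0}, it gives $\int_J(\cK+\Theta)\,ds\le C$. So for $s\ge1$ there is $s'\in[s-1,s]$ with $(\cK+\Theta)(s')\le C$. For $s<1$ this holds with $s'=0$, by \eqref{data}. Integrating \eqref{KT} from $s'$ up to any time in $[s,\min(s+1,S)]$ yields the last two estimates.
\end{proof}

Put $g=2w^2a/r$, so that $\partial_s\partial_mL=g/N$. We call the particle $m$ \emph{close} at time $s$ if $h(m,s)\le A^{-1}$. In that case $r\le2a$, all particles $m'<m$ are close, and $N\ge m/2$.

\begin{lemma}\label{le:temp}
Along every particle, $\int_J(\vartheta+g)\,ds\le C$. If $|J|=1$ and the particle is close throughout $J$, then
\[
\int_J\vartheta\,ds\ge c,\qquad \int_Jg\,ds\ge c .
\]
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{green}, \eqref{wpt} and Lemma \ref{le:energy}.

By \eqref{w0} and $\cR\ge1$, the integral of $w_0^2$ over the middle half of $J$ is at least $1/4$. For a close particle, \eqref{wpt} gives $g\ge w^2\ge\frac12w_0^2-2\cD/A$. This proves the lower bound for $g$.

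If $r_1\le2a$, then $\varphi\ge1/(2r)$ for $r\ge a$. Also $a'/a=-\int_a^\infty(u/r)_r\,dr$. So \eqref{point} and the Cauchy--Schwarz inequality give
\[
\int Q\varphi\,dV\ge\frac{2\mu}3\int_a^\infty\Big(u_r-\frac ur\Big)^2r\,dr\ge\frac{4\mu}3a'^2 .
\]
Take $\psi\in C^1_c(J)$ with $0\le\psi\le1$, $|\psi'|\le C$, and $\psi=1$ on the middle half of $J$. Multiply \eqref{green} by $\psi(s(t))$ and integrate in $t$. By Lemma \ref{le:energy},
\[
\int_J\vartheta\,ds\ge c\int_J\psi w_0^2\,ds-C\int_J\big(\Theta+\Theta\cD^{1/2}+(\cP\cD)^{1/2}\big)ds\ge c-\frac{CA}{\sqrt\kappa}-\frac CA .
\]
The last two terms are negligible by the choice of $A$ and $\kappa_0$.
\end{proof}

For integers $j$ write $N_j=N(j)$. Since $\partial_sL\le2\cD$, the function $L(m,\cdot)$ increases by at most $C$ on any $J$. If $m$ is close throughout $[j,j+1]$, then Lemma \ref{le:temp} gives
\begin{equation}\label{Linc}
\partial_mL(m,j+1)-\partial_mL(m,j)\asymp\frac1{N_j},\qquad L(m,j+1)-L(m,j)\asymp\frac m{N_j}.
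\end{equation}

The mass equation gives $\dot v=\theta/a^3+v(G-3a'/a)$. By \eqref{radial},
\[
G-\frac{3a'}a=\int_0^m\frac{\dot u}{r^2}\,dm'=\frac1Y\,\partial_s\Big(L-\int_0^mw\,d\pi\Big).
\]
Moreover $|\int_0^mw\,d\pi|\le\cK^{1/2}\le C$. Solving the linear equation for $v$, we find
\begin{equation}\label{rep}
v(m,s)\asymp e^{L(m,s)}\Big(v(m,0)+\frac1\kappa\int_0^se^{-L(m,s')}\,\frac{\vartheta(m,s')}{N(s')}\,ds'\Big).
\end{equation}

\begin{lemma}[The shell is thin]\label{le:thin}
If $m\le m_*(s)$, then $h(m,s')\le CA^{-6}$ for all $s'\le s$. In particular, $m$ is close on $[0,s]$, and $N\ge m_*/2$.
\end{lemma}

\begin{proof}
By \eqref{data}, $h(1,0)\le2A^7/\kappa$, so every particle is close initially. Suppose that $m$ is close on $[0,s']$, where $s'\le s$, and write $L_j=L(m,j)$. Integrate \eqref{rep} over $(0,m)$, and recall that the increments of $L$ are monotone in the mass variable. By Lemma \ref{le:temp},
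\[
h(m,s')\le\frac{Ce^{L(m,s')}}\kappa\Big(A^7+\sum_{0\le j\le s'}e^{-L_j}\frac m{N_j}\Big).
\]
The last term of the sum is at most $2$. By \eqref{Linc} and $L_{j+1}-L_j\le C$, each of the other terms is at most $C\int_{L_j}^{L_{j+1}}e^{-y}dy$. So the sum is bounded, and
\[
h(m,s')\le CA^7e^{\Lambda}/\kappa=CA^{-6}<A^{-1}.
\]
A continuity argument in $s'$ completes the proof.
\end{proof}

\begin{lemma}[The shell loses mass slowly]\label{le:slow}
For $0\le s\le s'\le S$,
\begin{equation}\label{slow}
m_*(s')\ge m_*(s)\,e^{-C(s'-s+1)/\Lambda}.
\end{equation}
Moreover, $L(m,s)<\Lambda$ whenever $m<m_*(s)$.
\end{lemma}

\begin{proof}
It suffices to treat $s'\le s+1$. Let $\bar m=m_*(s)$. If $L(\bar m,s)\le\Lambda/2$, then $L(\bar m,s')<\Lambda$, and both claims hold.

Otherwise $L(\bar m,n)\ge\Lambda/3$, where $n=\lfloor s\rfloor$. By Lemma \ref{le:thin} and \eqref{Linc}, $\partial_mL(m,n)\asymp\sum_{j<n}1/N_j$ for all $m\le\bar m$. This sum does not depend on $m$, so it is at least $c\Lambda/\bar m$. Therefore $\partial_mL(m,s)\ge c\Lambda/\bar m$ for $m\le\bar m$, which proves the second claim. It also gives
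\[
L((1-y)\bar m,s')\le\Lambda-cy\Lambda+C\qquad(0\le y\le1).
\]
Hence $m_*(s')\ge(1-C/\Lambda)\bar m$.
\end{proof}

\begin{lemma}[The shed gas is negligible]\label{le:shed}
There is $c_1>0$, depending only on $\mu$ and $C_v$, such that
\begin{equation}\label{vlow}
v(m,s)\ge\frac{cA^{-13}}m\Big(\frac m{m_*(s)}\Big)^{c_1\Lambda}\qquad\text{for }m>m_*(s).
\end{equation}
Consequently
\begin{equation}\label{tail}
\int_{m_*}^1\frac ar\,dm\le A^{-6}m_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_m<s$ be the last time at which $L(m,\cdot)=\Lambda$. Write $n=\lfloor s_m\rfloor$ and $L_j=L(m,j)$. The particle $m$ is close on $[0,n]$, and $L_n\ge\Lambda-C\ge1$. By the lower bound for $\vartheta$ in Lemma \ref{le:temp} and by \eqref{Linc},
\[
\int_0^ne^{-L}\frac\vartheta N\,ds'\ge c\sum_{j<n}\frac{e^{-L_j}}{N_j}\ge\frac cm\sum_{j<n}e^{-L_j}(L_{j+1}-L_j)\ge\frac cm\big(1-e^{-L_n}\big).
\]
So \eqref{rep} gives $v(m,s)\ge ce^{L(m,s)}/(\kappa m)$.

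If $[j,j+1]\subset[s_m,s]$, then $m>m_*(j+1)$. Apply \eqref{Linc} to the particle $m_*(j+1)$, and use $N\le2m_*$. This gives
\[
L_{j+1}-L_j\ge c\,m_*(j+1)/N_j\ge c .
\]
Thus $L(m,s)\ge\Lambda+c(s-s_m)-C$. On the other hand $m\le m_*(s_m)$, so \eqref{slow} gives $\Lambda\log(m/m_*(s))\le C(s-s_m+1)$. Therefore
\[
L(m,s)\ge\Lambda+c_1\Lambda\log\frac m{m_*(s)}-C .
\]
Since $e^\Lambda=\kappa A^{-13}$, this proves \eqref{vlow}.

Integrating \eqref{vlow} from $m_*$ to $m$, we get
\[
(r/a)^3=1+3h\ge cA^{-13}\Lambda^{-1}(m/m_*)^{c_1\Lambda}.
\]
The integral in \eqref{tail} is therefore at most $CA^{13/3}\Lambda^{-2/3}m_*$. This is less than $A^{-6}m_*$ when $\kappa_0$ is large.
\end{proof}

We can now finish the proof of Proposition \ref{prop}. The first two bounds in \eqref{concl} are in Lemma \ref{le:energy}, and \eqref{shape} follows from Lemmas \ref{le:thin} and \ref{le:slow}. By Lemma \ref{le:thin} and \eqref{tail},
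\[
\delta\le h(m_*,s)+A^{-6}m_*/N\le CA^{-6},\qquad N\le(1+A^{-6})m_* .
\]
In particular $N/2<m_*$, so $L(N/2,s)<\Lambda$ by Lemma \ref{le:slow}.

It remains to bound the density, that is, to show that $v\ge cA^6/(\kappa N)$. For $m>m_*(s)$, \eqref{vlow} gives the stronger bound $v\ge cA^{-13}/N$. For $m\le m_*(s)$, we get from \eqref{rep}, \eqref{data} and Lemma \ref{le:temp} that
\[
v(m,s)\ge\frac c\kappa\Big(A^6+\sum_{0\le j\le s-1}\frac1{N_j}\Big).
\]
By \eqref{slow} and $N\asymp m_*$, we have $N(s')\le CN(s)$ whenever $0\le s-s'\le\Lambda$. We may assume that $\Lambda\ge2A^6$. If $s\le2A^6$, then $N(s)\ge c$, and the first term suffices. If $s>2A^6$, the sum contains at least $A^6$ terms that are each at least $c/N(s)$. This proves Proposition \ref{prop}. \hfill$\Box$

\section{Asymptotic behavior in time}\label{sec:decay}

We now prove Theorem \ref{th:2}. If $3\lambda<2\mu$, that is $4\lambda<1$, fix $k\in(\max(4\lambda,0),1)$. Otherwise put $k=4/p$, so that $1\le4\lambda<k<4$. In this section $C$ and $c$ depend only on $\mu$, $\kappa$, $C_v$ and $k$.

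\subsection{Decay on a dyadic time interval}

Fix $t_1<T^*$, and let $B=\max_{[0,t_1]}b$. For $0<t\le t_1$ put $I=[t/2,t]$ and $E_1=E(t/2)$, and assume that $E_1>0$. Given a radius $r_0>0$, define
\[
\ell=\max(B,3r_0),\quad \beta=\Big(\frac\ell{r_0}\Big)^{(k-1)_+},\quad \eta=\frac{r_0^3}{E_1t},\quad \zeta=\frac M{r_0t},\quad \Gamma=\beta+\frac\zeta{\eta^2}.
\]

\begin{lemma}\label{le:outer}
We have
\[
\int_I\int_{r>2r_0}e^2\,dm\,dt'+\frac{E_1}{r_0}\int_I\int_{2r_0}^{3r_0}u^2\,dr\,dt'\le C\,\frac{E_1^2\,\Gamma}{r_0}.
\]
\end{lemma}

\begin{proof}
Let
\[
F=E_1+\int_0^r\rho e\,dV,\qquad H=\kappa\theta+\frac{u^2}2,\qquad \chi(r)=\big(\min(r,\ell)^k-r_0^k\big)_+ .
\]
By \eqref{Edec}, $E_1\le F\le2E_1$ on $I$. Hence
\[
W:=\frac12\int\chi F^2r^{-2}dr\le CE_1^2r_0^{k-1}\beta .
\]
By \eqref{radial}, $F_t=r^2\big(H_r+2\lambda u^2/r-\rho(e+\theta)u\big)$. Since $H\to0$ at infinity, an integration by parts gives
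\begin{equation}\label{Wid}
W'+\int\chi He\,dm+\int F\Big(\chi'H-2\lambda\chi\frac{u^2}r\Big)dr=-\int\chi F\,\frac{(e+\theta)u}{r^2}\,dm .
\end{equation}

For $r_0<r<\ell$, the condition $k>\max(4\lambda,0)$ gives
\[
\chi'H-2\lambda\chi u^2/r\ge c\,r^{k-1}u^2 .
\]
For $r>\ell$ we have $\chi'=0$, and \eqref{ext} and \eqref{Edec} give
\[
\int_\ell^\infty F\chi\frac{u^2}r\,dr\le CE_1\ell^{k-1}bb'^2\le CE_1r_0^{k-1}\beta\,(-E').
\]
Finally, $H\ge ce$ and $(e+\theta)|u|\le Ce^{3/2}$. By Young's inequality and $\chi r^{-8}\le r_0^{k-8}$, the right side of \eqref{Wid} is at most
\[
\frac12\int\chi He\,dm+CME_1^4r_0^{k-8}.
\]

Now integrate \eqref{Wid} over $I$, and note that $ME_1^2t\,r_0^{-7}=\zeta/\eta^2$. We obtain
\[
\int_I\int\chi e^2\,dm\,dt'+E_1\int_I\int_{r_0}^\ell r^{k-1}u^2\,dr\,dt'\le CE_1^2r_0^{k-1}\Gamma .
\]
The lemma follows, because $\chi\ge cr_0^k$ for $r\ge2r_0$.
\end{proof}

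\begin{lemma}\label{le:step}
If $\zeta\le\eta\le1$, then $E(t)\le CE_1(\eta\beta+\zeta/\eta)^{1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:outer}, there is a fixed radius $r_1\in(2r_0,3r_0)$ with $\int_Iu(r_1,t')^2dt'\le CE_1\Gamma/r_0$. The same lemma and the Cauchy--Schwarz inequality give
\begin{equation}\label{two}
r_1^2\int_I|u(r_1,t')|\,dt'\le CtE_1(\eta\Gamma)^{1/2},\qquad \int_I\int_{r>r_1}e\,dm\,dt'\le CtE_1(\zeta\Gamma)^{1/2}.
\end{equation}

Let $f(r)=\min(r,r_1^3/r^2)$. Then $(r^2f)'=3r^2$ for $r<r_1$, and $(r^2f)'=0$ for $r>r_1$. So \eqref{radial} yields
\[
\frac d{dt}\int uf\,dm=\int_{r<r_1}(u^2+3\theta)\,dm+\int_{r>r_1}u^2f'\,dm-3r_1^2u(r_1,t).
\]
Here $|f'|\le2$, and on $I$
\[
\Big|\int uf\,dm\Big|\le Cr_0(ME_1)^{1/2}=CtE_1(\eta\zeta)^{1/2}.
\]
Integrate the identity over $I$ and use \eqref{two}. Since $\zeta\le\eta\le1\le\Gamma$, we get $\int_IE\,dt'\le CtE_1(\eta\Gamma)^{1/2}$. As $E$ is nonincreasing, the left side is at least $tE(t)/2$.
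\end{proof}

\subsection{Proof of Theorem \ref{th:2}}

Put
\[
\tau=1+\frac{Bt_1}M,\qquad \omega=\tau^{1-p/4},\qquad y(t)=\frac{t^4E(t)}{M^3\omega^4}\quad(0<t\le t_1).
\]
Let $z=16y(t/2)$. If $z\le1$, then $y(t)\le z\le1$, because $E$ is nonincreasing.

If $z>1$, choose $r_0$ so that $\zeta=\omega^{-1}z^{-2/7}$. Since $\eta\zeta^3=1/(z\omega^4)$, we then have $\eta=\omega^{-1}z^{-1/7}$. Moreover $\beta\le C\omega$. This is clear for $k<1$. For $k>1$ it follows from $\ell/r_0\le3+\zeta\tau\le4\tau^{1/k}$. Lemma \ref{le:step} now gives $E(t)\le CE_1z^{-1/14}$.

In both cases,
\[
y(t)\le C\max\{1,y(t/2)\}^{13/14}.
\]
The function $y$ is bounded on $(0,t_1]$. Taking the supremum, we get $y\le C$. In particular,
\begin{equation}\label{general}
E(t_1)\le C\,\frac{M^3}{t_1^4}\Big(1+\frac{t_1}M\max_{[0,t_1]}b\Big)^{4-p}\qquad\text{for all }0<t_1<T^* .
\end{equation}
For $p=4$ this is part (a).

For part (b), multiply the momentum equation by $r$. Since $G=0$ for $r\ge b$,
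\[
\frac d{dt}\Big(b^3+\int ru\,dm\Big)=\int(u^2+3\theta)\,dm\le CE .
\]
Also $|\int ru\,dm|\le b(2ME(0))^{1/2}$. Use $E\le E(0)$ for $t\le1$ and \eqref{general} for $t\ge1$. Because $p>1$, integration gives
\[
B^3\le C_0\big(1+B+B^{4-p}\big),
\]
with $C_0$ independent of $t_1$. Since $4-p<3$, the radius $B$ is bounded independently of $t_1$. Part (b) now follows from \eqref{general}.

For part (c), let $X(t,x)$ be the flow of $\bu$. Then
\[
\|X_t(t)\|_{L^2(\rho_0dx)}\le CE(t)^{1/2}\le C_0(1+t)^{-p/2}.
\]
If $p>2$, then $X(t)$ converges in $L^2(\rho_0dx)$ at the rate $t^{1-p/2}$. The measure $\rho(t)\,dx$ is the image of $\rho_0\,dx$ under $X(t)$, so (c) follows. \hfill$\Box$

\section{Appendix}

\noindent{\bf Appendix A} (Smooth data satisfying \eqref{data}).
Let $b_0=1+A^7/\kappa$. By rescaling a fixed bump function, choose $\rho_0$ with $\sqrt{\rho_0}\in C_c^\infty$, positive exactly on $1<r<b_0$, and with $\int\rho_0\,dV=1$. Then $\rho_0\le C\kappa A^{-7}\le A^{-6}\kappa$. Put
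\[
m_0(r)=\int_0^r\rho_0\,dV,\qquad u_0(r)=-\frac{c_0}{r^2}\int_0^r(1-m_0)\,dV,\qquad \theta_0=(-\kappa\Delta)^{-1}Q(\bu_0),
\]
where $c_0$ is fixed by $\int\rho_0u_0r^{-2}dV=-1$. On the shell $u_0=-\frac{c_0}3(1+O(A^7/\kappa))$. Hence $c_0\to3$ and $\int\rho_0u_0^2\,dV\to1$ as $\kappa\to\infty$.

The field $\bu_0$ is smooth, linear for $r\le1$, and a multiple of $x/r^3$ for $r\ge b_0$. Thus $0\le Q(\bu_0)\le C(1+r)^{-6}$. It follows that $\theta_0$ is smooth, $0\le\theta_0\le C/\kappa$, and $(\bu_0,\theta_0)\in D^1_0\cap D^2$. Finally, $\Delta\bu_0=\nabla\di\bu_0=c_0\rho_0\,r\,x$. So \eqref{comp} holds with $g_1\in C_c^\infty$ and $g_2=0$.

\bigskip
\noindent{\bf Appendix B} (Continuity in $\sigma$).
{\it Suppose that the solution with data \eqref{family} exists on $[0,t_1]$ and satisfies $1<\cR<2$ there. If $\sigma_j\to\sigma$ in $[5/4,7/4]$, then the same is true of the solution with parameter $\sigma_j$ for large $j$, and $\cR_j(t_1)\to\cR(t_1)$.}

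\begin{proof}
The case $t_1=0$ is trivial. Let $\hat t_j$ be the supremum of the times $t\le t_1$ such that the $j$-th solution exists and satisfies $1\le\cR_j\le2$ on $[0,t]$. By Corollary \ref{cor}, this solution exists beyond $\hat t_j$. On $[0,\hat t_j]$ it is bounded in the norms \eqref{class}, and its density is supported in a fixed annulus, uniformly in $j$. Since
\[
\cR_j'=2\int u_j^2r^{-3}dm+3a_j'/a_j,
\]
the functions $\cR_j$ are uniformly Lipschitz. In particular $\inf_j\hat t_j>0$.

Pass to a subsequence with $\hat t_j\to\hat t$. By the Aubin--Lions lemma, a further subsequence converges locally uniformly on $\R^3\times[0,\hat t)$ to a solution with the same bounds and with data \eqref{family}. By uniqueness \cite{CK}, the limit is the given solution. Hence $\cR_j(\hat t_j)\to\cR(\hat t)\in(1,2)$. But $\hat t_j<t_1$ would force $\cR_j(\hat t_j)\in\{1,2\}$. So $\hat t_j=t_1$ for large $j$, and $\cR_j(t_1)\to\cR(t_1)$. Since the subsequence was arbitrary, the claim follows.
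\end{proof}

\end{document}
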